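\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\SetKwProg{Procedure}{Procedure}{}{}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{opt}}
\newcommand{\Alg}{\textsc{Alg}}
\newcommand{\Round}{\textsc{Round}}
\newcommand{\Rej}{\mathrm{Rej}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Sensitivity of Matroid Intersection and Matroid Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sensitivity of an algorithm is the number of elements of its output that change when one input element is deleted. Kumabe and Yoshida [SODA'22] showed that many dynamic programming problems have $(1-\delta)$-approximation algorithms with polylogarithmic average sensitivity. For problems solved by augmenting paths, the published bounds are polynomial in the input size, even for unweighted bipartite matching.

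We give a polynomial-time $(1-\delta)$-approximation algorithm for weighted matroid intersection whose average sensitivity is $\mathrm{poly}(1/\delta)$ and whose \emph{worst-case} sensitivity is $\mathrm{poly}(1/\delta)\log n$, where $n$ is the number of elements. The matroids and the weights are arbitrary. We then consider matroid parity, which contains both matroid intersection and matching in general graphs. For every matroid, we obtain average sensitivity $O(\delta^{-2})$ for unit weights, and a bound depending only on $\delta$ for arbitrary weights. This algorithm takes polynomial time for linear matroids.
\end{abstract}

\section{Introduction}

Suppose that workers have been assigned to tasks, and one worker then declines one task. Recomputing an optimal assignment may move every worker, although the optimal value hardly changes. We would rather use a nearly optimal rule under which few workers move.

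Varma and Yoshida~\cite{VY} made this requirement precise. The \emph{average sensitivity} of a randomized algorithm $\Alg$ on a set $E$ of $n$ elements is
\begin{equation}\label{eq:def}
\frac1n\sum_{e\in E}\mathrm{EM}\bigl(\Alg(E),\Alg(E-e)\bigr),
\end{equation}
where $\mathrm{EM}$ is the least expected size of the symmetric difference over all couplings of the two outputs. Taking the maximum over $e$ instead gives the \emph{worst-case sensitivity}.

A basic question is which of the general methods of polynomial-time optimization can be made stable at the cost of a factor $1-\delta$. Kumabe and Yoshida~\cite{KY22} addressed dynamic programming. They obtained average sensitivity $O(\delta^{-1}\log^3n)$ for the maximum weight chain problem and reduced many other problems to it. Their algorithm splits an instance into independent subproblems. No such splitting is available for problems solved by augmenting paths, such as matchings, branchings and common independent sets.

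\subsection{Our Contributions}

We answer the question for matroid intersection and matroid parity, the two standard frameworks for these problems. As in~\cite{KY22}, approximation ratios hold in expectation.

\subsubsection{Matroid Intersection}

In \emph{weighted matroid intersection}, we are given independence oracles for matroids $M_1,M_2$ on $E$ and weights $w\in\mathbb R_{>0}^E$. The goal is a set of maximum weight that is independent in both matroids.

\begin{theorem}\label{thm:main}
For every $0<\delta\le1/2$, there is a randomized $(1-\delta)$-approximation algorithm for weighted matroid intersection with
\[
\text{average sensitivity } O(\delta^{-8}\log^2\delta^{-1})
\quad\text{and worst-case sensitivity } O(\delta^{-7}\log\delta^{-1}\log n).
\]
Its running time is polynomial in the input size and $1/\delta$.
\end{theorem}

Neither bound depends on the weights. For the chain problem, in contrast, small worst-case sensitivity is impossible~\cite{KY22}. Approximation is necessary in Theorem~\ref{thm:main}, because exact maximum matching has sensitivity $\Omega(n)$ on paths~\cite{VY}. We have not optimized the powers of $\delta$.

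\subsubsection{Matroid Parity}

In \emph{weighted matroid parity}, each $e\in E$ has two \emph{halves} $(e,1)$ and $(e,2)$, and we are given one matroid $M$ on the halves. A set $I\subseteq E$ is feasible if $H(I):=I\times\{1,2\}$ is independent. Matroid intersection is the case $M=M_1\oplus M_2$.

\begin{theorem}\label{thm:parity}
For every $0<\delta\le1/2$ and $W\ge1$, there is a randomized $(1-\delta)$-approximation algorithm for matroid parity with weights in $[1,W]$ that has average sensitivity $O(W\delta^{-2})$. For arbitrary weights, there is one with average sensitivity $\delta^{-O(1/\delta)}$. Both take polynomial time for matroid intersection, and for matroids given by a matrix over a fixed finite field or the rationals.
\end{theorem}

For other matroids the same bounds hold, but the algorithms use exhaustive search. We do not obtain a polylogarithmic worst-case bound for parity.

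\subsubsection{Applications}

Theorem~\ref{thm:main} applies to weighted bipartite matching, to branchings, and to scheduling with quotas. It also yields a history-independent dynamic algorithm with logarithmic recourse, and an approximation scheme with a logarithmic Lipschitz constant. See Section~\ref{sec:app}.

\subsection{Related Work}

The closest results concern unweighted matching. On graphs with $N$ vertices and maximum degree $\Delta$, Yoshida and Zhang~\cite{YZ} obtained worst-case sensitivities $\Delta^{O(1/\delta)}$ and $\sqrt N(\delta^{-1}\log N)^{O(1/\delta)}$. This improved on the slightly sublinear average sensitivity in~\cite{VY}. They also reported a flaw in an earlier claim~\cite{YZhou} of a bound independent of $N$. We know of no earlier sensitivity bound for $(1-\delta)$-approximation over general matroids.

Kumabe and Yoshida~\cite{KY23} introduced Lipschitz continuity, which measures stability under changes of the weights, and Gima, Kumabe and Yoshida~\cite{GKY} proved a version of Courcelle's theorem for it. On the negative side, Fleming and Yoshida~\cite{FY} showed that approximating vertex cover or maximum cut within a factor close to one requires polynomial sensitivity.

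We use several known ideas. Solving a regularized relaxation and then rounding it is the plan of~\cite{KY23,YZ}. Randomizing the parameters that depend on the instance is from~\cite{KY22}. Our rounding runs Fleiner's matroid version of deferred acceptance~\cite{Fle} on offers that split each weight in two, as in~\cite{KC}. Auctions for matroid intersection appear in~\cite{BT,HK}, and rejection chains are studied in~\cite{BRR}. Our weight classes follow Gupta and Peng~\cite{GP}; see~\cite{DG} for weight reductions in matroid intersection. Finally, the set of \emph{vertices} covered by a suitable random matching is known to be very stable~\cite{YZ,Beh}. Lemma~\ref{lem:ends} is a matroid analogue of this fact.

\subsection{Technical Overview}

Deleting an element starts an alternating path. Our algorithms give this path many opportunities to end.

\paragraph{Matroid Intersection.}
We first compute a fractional solution. The usual strong convexity argument bounds its change only by about the square root of the solution size. We instead attach prices to both matroids and let the capacity of each matroid grow slowly with the price. A rise in prices then absorbs a proportional amount of mass. A deletion releases only a constant amount of mass, so the total change in prices is small. This bounds the change of the fractional solution in the $\ell_1$ norm.

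To round it, we sample offers from the fractional solution and run deferred acceptance, with $M_1$ proposing and $M_2$ rejecting. A small random fraction of the offers is \emph{absorbing}: these are never rejected, and we discard them at the end. The outcome does not depend on the order of rejections, so we may process a change in the input last. It causes a single chain of rejections, which stops at the first absorbing offer.

\paragraph{Matroid Parity.}
Here we perturb the weights, allow a few random elements to use only one half, and optimize exactly. By an exchange property, a deletion changes the set of half-used elements in $O(1)$ places. We choose the perturbation so that an element that is likely to enter or leave the output is also fairly likely to enter or leave this set. Summing over the elements bounds the change in the output.

\subsection{Organization}

Section~\ref{sec:main} proves Theorem~\ref{thm:main}, Section~\ref{sec:app} gives applications, and Section~\ref{sec:parity} proves Theorem~\ref{thm:parity}.

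\section{Stable Algorithm for Matroid Intersection}\label{sec:main}

\subsection{Algorithm Description and Basic Properties}\label{sec:desc}

\paragraph{Conventions.}
The following conventions apply to both problems. Fix $\epsilon=\Theta(\delta)$ such that $\epsilon\le\delta/100$ and $1/\epsilon$ is an integer. We discard each $e$ for which $\{e\}$ is infeasible, as deleting it changes nothing. Let $\OPT$ be the largest weight, and $\nu$ the largest size, of a feasible set. We write $t^+=\max(t,0)$ and $y(S)=\sum_{e\in S}y_e$.

Elements have fixed labels, which we use to break ties and to index random variables. As in~\cite{KY22}, we may sample uniform real numbers. We always couple two runs by giving them the same random variables, and we bound
\[
\sigma_e:=\E\,|\Alg(E)\sd\Alg(E-e)|.
\]
This is at least the corresponding term of~\eqref{eq:def}. If $\nu\le1$ then $\sigma_e\le2$, so we assume $\nu\ge2$ when bounding $\sigma_e$.

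Let $\theta$ be uniform in $[0,1)$. For $t>0$, let $\langle t\rangle$ be the least number of the form $2^{\theta+j}$, $j\in\mathbb Z$, that is at least $t$. Then
\begin{equation}\label{eq:param}
t\le\langle t\rangle<2t,\qquad \Pr[\langle t\rangle\ne\langle t'\rangle]\le|\log_2(t/t')|.
\end{equation}

In a matroid with an ordered ground set, the \emph{greedy basis} $G(X)$ consists of the members of $X$ that are not spanned by earlier members of $X$. We use the following standard fact.
\begin{itemize}
\item[(G)] For $c\notin X$, the set $G(X+c)$ equals $G(X)$, or $G(X)+c$, or $G(X)+c-c'$ for some $c'$ later than $c$.
\end{itemize}
The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:weights}
Suppose that matroid intersection or parity with weights in $[1,\epsilon^{-1/\epsilon}]$ has a $(1-\eta)$-approximation algorithm. Then the same problem with arbitrary weights has a $(1-\eta-4\epsilon)$-approximation algorithm, with polynomial overhead. Any nondecreasing bound in terms of $n$ on $\max_e\sigma_e$ or on $\frac1n\sum_e\sigma_e$ grows by a factor of at most $3$. Deleting $e$ changes the new output only in elements of weight at most $\epsilon^{-1/\epsilon}w_e$.
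\end{lemma}

In the rest of this section, the weights lie in $[1,W]$, and
\[
W=\epsilon^{-1/\epsilon},\qquad \gamma=1/\ln W\le\epsilon,\qquad K=\epsilon^{-2},\qquad \kappa=\epsilon^3 .
\]
Algorithm~\ref{alg:main} has two steps, whose notation we now define.

\begin{algorithm}[t]
\caption{Stable algorithm for matroid intersection}\label{alg:main}
\Procedure{\textsc{Intersection}$(E)$}{
$\Lambda\gets\ln\bigl(3n\min(1,W/\nu)\bigr)$ and $q\gets\langle\Lambda/\epsilon\rangle$\;
Let $(\alpha,\beta)$ minimize~\eqref{eq:prog}, and put $z_e\gets(w_e/(\alpha_e+\beta_e))^q$ for $e\in E$\;
\Return $\Round(z)$\;}
\Procedure{$\Round(z)$}{
Sample the type of each offer, and set $R\gets\emptyset$\;
\lWhile{$T(R)\ne R$}{add one offer of $T(R)\setminus R$ to $R$}
\Return the elements that have an ordinary offer in $Z(R)\setminus R$\;}
\end{algorithm}

\paragraph{The fractional solution.}
For a matroid with rank function $r$ and independence polytope $P$, and for $p\ge0$, let
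\[
\hat r(p)=\max_{y\in P}\,p\cdot y=\int_0^\infty r(\{p>t\})\,dt .
\]
Call $y\in P$ \emph{tight for $p$} if it attains this maximum. Equivalently, $y(\{p>t\})=r(\{p>t\})$ for all $t\ge0$. Such a $y$ remains tight if we apply to each coordinate of $p$ the same nondecreasing function vanishing at $0$. We use subscripts $1,2$ for the two matroids, and take powers of vectors coordinatewise.

We minimize over $\alpha,\beta\in\mathbb R_{\ge0}^E$ the convex function
\begin{equation}\label{eq:prog}
\frac{\hat r_1(\alpha^{1+\gamma})+\hat r_2(\beta^{1+\gamma})}{1+\gamma}
+\sum_{e\in E}\frac{w_e^q\,(\alpha_e+\beta_e)^{1+\gamma-q}}{q-1-\gamma}.
\end{equation}
Here $q\ge100$, because $\Lambda\ge1$. The matroids have no loops, so the function tends to infinity if a coordinate does. It also does so if some $\alpha_e+\beta_e$ tends to zero. Hence a minimizer exists. Put
\[
s=\alpha+\beta,\qquad z_e=(w_e/s_e)^q,\qquad x_e=z_es_e^\gamma .
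\]
These vectors are unique, because the last sum is strictly convex in $s$.

\begin{lemma}\label{lem:kkt}
We have $\alpha,\beta>0$. The vector $y^1=(x_e\alpha_e^{-\gamma})_e$ lies in $P_1$ and is tight for $\alpha$. The vector $y^2=(x_e\beta_e^{-\gamma})_e$ lies in $P_2$ and is tight for $\beta$. Moreover, $z\in P_1\cap P_2$, $s\ge w$ and $z\le x$.
\end{lemma}
\begin{proof}
If $\alpha_e=0$, raising it to a small $h$ adds at most $h^{1+\gamma}$ to the first term of~\eqref{eq:prog} and subtracts $\Theta(h)$ from the sum. So $\alpha>0$. Change variables to $p=\alpha^{1+\gamma}/(1+\gamma)$. The objective becomes $\hat r_1(p)$ plus a smooth function of $p$, whose gradient at the minimizer is $-y^1$. Hence $y^1$ is a subgradient at $p$ of the support function of $P_1$. That is, $y^1\in P_1$ is tight for $p$, and therefore for $\alpha$. The same argument applies to $\beta$. As $z\le y^1$ and $z\le y^2$, we get $z\in P_1\cap P_2$. In particular $z_e\le1$, so $s_e\ge w_e\ge1$ and $z_e\le x_e$.
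\end{proof}

\paragraph{Rounding.}
Let $C=E\times\{1,\dots,K\}$ be the set of \emph{offers}. In both matroids, we regard $(e,j)$ as a parallel copy of $e$. Its values are
\[
v_1(e,j)=(1-j/K)\,w_e,\qquad v_2(e,j)=(j/K)\,w_e .
\]
Let $G_i$ be the greedy basis in $M_i$ for the order of decreasing $v_i$. Each offer $c=(e,j)$ has an independent uniform variable $u_c\in[0,1]$, and is \emph{void} if $u_c\ge z_e$. Otherwise a second independent variable makes it \emph{absorbing} with probability $\kappa$ and \emph{ordinary} with probability $1-\kappa$.

For $Z\subseteq C$, let $Z^\circ$ be its set of ordinary offers. Define
\begin{align*}
Z(R)&=R\cup G_1(C\setminus R),\\
\Rej(Z)&=\{c\in Z: c\text{ is void}\}\cup\bigl(Z^\circ\setminus G_2(Z^\circ)\bigr),\\
T(R)&=\Rej(Z(R)).
\end{align*}
Thus $R$ is the set of rejected offers, $G_1(C\setminus R)$ is the current proposal, and $Z(R)$ is the set of offers \emph{seen} so far. By (G), all three maps are monotone under inclusion. Let $R^*$ be the least fixed point of $T$. Note that $\Round$ inspects only the types of seen offers.

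\begin{lemma}\label{lem:order}
If the loop of $\Round$ starts from any $R\subseteq R^*$ with $R\subseteq T(R)$, then it ends at $R^*$, whatever choices it makes. The output is a common independent set. If $z_e=0$, the output equals that of $\Round$ on $E-e$.
\end{lemma}
\begin{proof}
By monotonicity, each step preserves $R\subseteq T(R)\subseteq R^*$. So the loop ends at a fixed point contained in $R^*$, which must be $R^*$. For $Z=Z(R^*)$, we have $G_1(C\setminus R^*)=Z\setminus R^*=Z\setminus\Rej(Z)$. The ordinary offers in this set form $G_2(Z^\circ)$, so they are independent in both matroids.

If $z_e=0$, all offers of $e$ are void, and we may reject each of them as soon as it is proposed. A proposal with no offer of $e$ is also the greedy basis of the unrejected offers of $E-e$. Hence the other steps form a run on $E-e$.
\end{proof}

\subsection{Approximation Ratio}

\begin{lemma}\label{lem:fracval}
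We have $w\cdot z\ge(1-3\epsilon)\OPT$.
\end{lemma}
\begin{proof}
We have
\begin{align*}
\OPT&\le\hat r_1(\alpha)+\hat r_2(\beta)=\sum_e x_e(\alpha_e^{1-\gamma}+\beta_e^{1-\gamma})
\le2^\gamma\sum_e z_es_e\\
&=2^\gamma\sum_e w_ez_e^{1-1/q}\le2^\gamma(w\cdot z)^{1-1/q}\,w(E)^{1/q}.
\end{align*}
The first line uses $\alpha+\beta\ge w$, tightness, and the concavity of $t^{1-\gamma}$. The last step is H\"older's inequality. Since $\OPT\ge\max_ew_e$ and $\OPT\ge\nu$, we have $w(E)/\OPT\le\exp(\Lambda)\le\exp(\epsilon q)$. Therefore $(w\cdot z/\OPT)^{1-1/q}\ge\exp(-2\epsilon)$, and the claim follows from $q\ge3$.
\end{proof}

\begin{lemma}\label{lem:roundval}
For every $z\in P_1\cap P_2$, we have $\E[w(\Round(z))]\ge(1-4\epsilon)\,w\cdot z$.
\end{lemma}
\begin{proof}
Put $X=w\cdot z$ and $Y=\E[w(\Round(z))]$. We may assume $Y\le X$. Let $B_1=G_1(C\setminus R^*)$ and $B_2=G_2(Z(R^*)^\circ)$. Let $\pi_i(e)$ be the largest $t>0$ for which $\{c\in B_i:v_i(c)\ge t\}$ spans $e$ in $M_i$, or $0$ if there is no such $t$. Since $z\in P_i$,
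\begin{equation}\label{eq:price}
\sum_ez_e\pi_i(e)=\int_0^\infty z(\{\pi_i\ge t\})\,dt\le\int_0^\infty|\{c\in B_i:v_i(c)\ge t\}|\,dt=v_i(B_i).
\end{equation}
An offer $(e,j+1)$ can be proposed only after $(e,j)$ is rejected. So the seen offers of $e$ are $(e,1),\dots,(e,j_e)$ for some $j_e\ge0$. If $j_e<K$, then $(e,j_e+1)$ is spanned by earlier offers in $B_1$. In all cases, $\pi_1(e)\ge(1-(j_e+1)/K)w_e$. With $g_e=(j_e/K-\pi_2(e)/w_e)^+$, this gives
\[
\pi_1(e)+\pi_2(e)\ge(1-1/K-g_e)\,w_e .
\]
The set $B_1$ consists of $B_2$ and some absorbing offers. The expected total $v_1$-value of all absorbing offers is at most $\kappa KX=\epsilon X$, and $v_1(B_2)+v_2(B_2)$ is the weight of the output. Adding~\eqref{eq:price} for $i=1,2$, we obtain
\begin{equation}\label{eq:gap}
Y+\epsilon X\ge(1-\epsilon^2)X-\sum_ez_ew_e\,\E[g_e].
\end{equation}

To bound the last sum, reveal the types one at a time as the offers are seen. Consider the $v_2$-value of the greedy basis of the ordinary offers revealed so far. When $(e,j)$ is revealed, it is ordinary with conditional probability $(1-\kappa)z_e$. In that case the value rises by $(v_2(e,j)-\pi)^+$, where $\pi$ is defined like $\pi_2(e)$ from the current basis. Spans only grow, so $\pi\le\pi_2(e)$. Summing the expected increments gives
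\[
Y\ge\E[v_2(B_2)]\ge(1-\kappa)\sum_ez_ew_e\,\E\sum_{j=1}^{j_e}\Bigl(\frac jK-\frac{\pi_2(e)}{w_e}\Bigr)^{+}
\ge\frac{(1-\kappa)K}{2}\sum_ez_ew_e\,\E[g_e^2],
\]
where the last step compares the inner sum with an integral. Hence $\sum_ez_ew_e\E[g_e^2]\le4\epsilon^2X$. By the Cauchy--Schwarz inequality, the sum in~\eqref{eq:gap} is at most $2\epsilon X$, which proves the lemma.
\end{proof}

\subsection{Average and Worst-case Sensitivity}

We need one lemma for each step. Their proofs are in Sections~\ref{sec:frac} and~\ref{sec:round}.

\begin{lemma}\label{lem:frac}
Let $z$ and $z'$ be the fractional solutions for $E$ and $E-e$ with the same $q$, and put $z'_e=0$. Then $\|z-z'\|_1\le9q\gamma^{-1}\sqrt{z_e}$.
\end{lemma}

\begin{lemma}\label{lem:round}
For all $z,z'\in[0,1]^E$, we have $\E\,|\Round(z)\sd\Round(z')|\le8\epsilon^{-5}\|z-z'\|_1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
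By Lemma~\ref{lem:weights}, it suffices to analyze Algorithm~\ref{alg:main}. Its approximation ratio is at least $1-7\epsilon$ by Lemmas~\ref{lem:fracval} and~\ref{lem:roundval}.

A deletion changes $n$ and $\nu$ by at most one, so it changes $\Lambda\ge1$ by $O(1/\nu)$. By~\eqref{eq:param}, the two runs use different values of $q$ with probability $O(1/\nu)$. Both outputs have size at most $\nu$, so this event contributes $O(1)$ to $\sigma_e$. Lemmas~\ref{lem:order}, \ref{lem:frac} and~\ref{lem:round} now give
\[
\sigma_e=O\bigl(1+\epsilon^{-6}\Lambda\ln W\cdot\E_\theta[\sqrt{z_e}]\bigr).
\]
The worst-case bound follows from $z_e\le1$, $\Lambda\le\ln(3n)$ and $\ln W=\epsilon^{-1}\ln\epsilon^{-1}$. For the average, recall Edmonds' theorem that $P_1\cap P_2$ is integral~\cite{Sch}. It gives $z(E)\le\nu$, and hence
\[
\frac\Lambda n\sum_e\sqrt{z_e}\le\ln\Bigl(\frac{3Wn}{\nu}\Bigr)\sqrt{\frac\nu n}=O(\ln W).
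\]
So the average sensitivity is $O(\epsilon^{-6}\ln^2W)$.

It remains to bound the running time. The number $\nu$ is computable in polynomial time~\cite{Sch}, and $\Round$ makes at most $Kn$ steps. The set of elements with the largest $\alpha_e$ has $y^1$-mass at least $1$, and $y^1_e\le(W/\alpha_e)^q$. Thus $\alpha\le nW$, and likewise $\beta\le nW$. We may therefore minimize~\eqref{eq:prog} over the polytope $\{0\le\alpha,\beta\le nW,\ \alpha+\beta\ge1\}$. There, the function can be evaluated greedily, its Lipschitz constant is $(nW)^{O(q)}$, and its last sum is strongly convex in $s$ with modulus at least $(2nW)^{-q-1}$. So the ellipsoid method~\cite{GLS} finds $s$, and hence $z$, to $L$ bits in time polynomial in $L$, $1/\epsilon$ and the input size. Subtracting the error bound, we obtain $0\le\tilde z\le z$ with $\|z-\tilde z\|_1\le\epsilon^5/W$. Rounding $\tilde z$ in place of $z$ costs at most $\epsilon$ in the ratio and adds $O(1)$ to each $\sigma_e$.
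\end{proof}

\subsection{Proof of Lemma~\ref{lem:frac}}\label{sec:frac}

We start with a form of the gross substitutes property of matroids.

\begin{lemma}\label{lem:mono}
Let $y,y'\in P$ be tight for $p,p'\ge0$, respectively, and let $A=\{p'>p\}$. Then $y'(A)\ge y(A)$.
\end{lemma}
\begin{proof}
Assume $A\ne\emptyset$. Let $h=\min_{f\in A}(p'_f-p_f)$ and $m=p\vee p'$. The integral formula for $\hat r$ shows that $\hat r(a\vee b)+\hat r(a\wedge b)\le\hat r(a)+\hat r(b)$ and $\hat r(a+h\mathbf 1)=\hat r(a)+hr(E)$. Hence
\[
hy(A)\le\hat r(p+h\mathbf 1_A)-\hat r(p)\le\hat r(m)-\hat r(m-h\mathbf 1_A)\le\hat r(p')-\hat r(p'-h\mathbf 1_A)\le hy'(A).
\]
The outer inequalities follow from tightness. The second is submodularity for the pair $(p+h\mathbf 1,m)$, and the third is submodularity for the pair $(p',m-h\mathbf 1_A)$.
\end{proof}

The next lemma says that higher prices absorb mass.

\begin{lemma}\label{lem:absorb}
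Let $y,y'\in P$ be tight for $p,p'\ge0$, respectively, and let $A=\{p'>p\}$. Put $x_f=y_fp_f^\gamma$ and $x'_f=y'_f(p'_f)^\gamma$. Then
\[
x'(A)-x(A)\ge\gamma\sum_{f\in A:\,p_f>0}x_f\ln(p'_f/p_f).
\]
\end{lemma}
\begin{proof}
For $t\ge0$, apply Lemma~\ref{lem:mono} to $(p^\gamma-t)^+$ and $((p')^\gamma-t)^+$. This gives $y'(A_t)\ge y(A_t)$ for $A_t=\{f\in A:(p'_f)^\gamma>t\}$. Integrating over $t$ yields $x'(A)\ge\sum_{f\in A}y_f(p'_f)^\gamma$. Now subtract $x(A)$, drop the terms with $p_f=0$, and use $\rho^\gamma-1\ge\gamma\ln\rho$ with $\rho=p'_f/p_f$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frac}]
Mark the vectors for $E-e$ with primes, and extend all of them by $0$ at $e$. Then $(y^1)'$ and $(y^2)'$ are tight for $\alpha'$ and $\beta'$ in the matroids on $E$. Define
\[
U_1=\sum_{f\ne e}x_f\bigl(\ln(\alpha'_f/\alpha_f)\bigr)^+,\qquad
L_1=\sum_{f\ne e}x'_f\bigl(\ln(\alpha_f/\alpha'_f)\bigr)^+,
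\]
and define $U_2,L_2$ in the same way from $\beta,\beta'$. Let $A=\{\alpha'>\alpha\}$ and $B=\{\beta'<\beta\}$. Apply Lemma~\ref{lem:absorb} to $(\alpha,\alpha')$ in $M_1$ and to $(\beta',\beta)$ in $M_2$. Adding the results, we get
\[
\gamma(U_1+L_2)\le(x'-x)(A)+(x-x')(B)=(x'-x)(A\setminus B)+(x-x')(B\setminus A).
\]
For $f\ne e$, the numbers $x_f$ and $x'_f$ are the values at $s_f$ and $s'_f$ of the decreasing function $t\mapsto w_f^qt^{\gamma-q}$. We have $s'_f>s_f$ on $A\setminus B$ and $s'_f<s_f$ on $B\setminus A$. So only $e$ can contribute a positive amount to the right-hand side, and $\gamma(U_1+L_2)\le x_e$. By symmetry, $\gamma(U_2+L_1)\le x_e$.

For $f\ne e$, we have
\[
(z_f-z'_f)^+\le qz_f\bigl(\ln(s'_f/s_f)\bigr)^+\le qx_f\Bigl[\bigl(\ln(\alpha'_f/\alpha_f)\bigr)^++\bigl(\ln(\beta'_f/\beta_f)\bigr)^+\Bigr].
\]
The first inequality uses $1-\exp(-t)\le t$. The second uses $z\le x$ and $s'_f/s_f\le\max(\alpha'_f/\alpha_f,\beta'_f/\beta_f)$. The same bound holds with the two instances exchanged. Therefore
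\[
\|z-z'\|_1\le z_e+q(U_1+U_2+L_1+L_2)\le3qx_e/\gamma .
\]
Finally, $x_e=w_e^\gamma z_e^{1-\gamma/q}\le3\sqrt{z_e}$, because $W^\gamma<3$ and $z_e\le1$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:round}}\label{sec:round}

\begin{lemma}\label{lem:chain}
Fix an offer $c$. Suppose that the other offers have independent types, and that each is absorbing with probability $\kappa$ given that it is not void. Then the outputs for any two fixed types of $c$ differ in at most $8/\kappa$ elements in expectation.
\end{lemma}
\begin{proof}
By the triangle inequality, it suffices to prove the bound $4/\kappa$ when $c$ is absorbing in the first run. Let $T_0$ and $T$ be the maps for the two runs, with least fixed points $R_0$ and $R^*$. With $\Rej$ taken from the second run, we have $T_0(R)=\Rej(Z(R)-c)$. By (G), it follows that $T_0(R)\subseteq T(R)$ and $|T(R)\setminus T_0(R)|\le1$ for all $R$. Consequently,
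\[
R_0\subseteq R^*,\qquad R_0\subseteq T(R_0),\qquad |T(R_0)\setminus R_0|\le1 .
\]
By Lemma~\ref{lem:order}, we may complete the first run and then start the second from $R_0$. If $c\notin Z(R_0)$, the outputs agree. So assume $c\in Z(R_0)$.

Call the offers in $T(R)\setminus R$ \emph{pending}. By (G), rejecting a pending offer adds at most one new offer to $Z(R)$. This new offer creates at most one pending offer, and it creates none if it is absorbing. Thus at most one offer is pending at any time, and the run stops as soon as a new offer is absorbing.

The type of a new offer has not been inspected before in either run. Hence the number $N$ of new non-void offers satisfies $\Pr[N>k]\le(1-\kappa)^k$, and $\E[N]\le1/\kappa$. The output is given by $G_2(Z(R)^\circ)$, and $Z(R)^\circ$ gains at most $N+1$ offers, counting $c$. By (G), the expected change is at most $2(1/\kappa+1)\le4/\kappa$.
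\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
For one offer $c=(e,j)$ at a time, replace the threshold $z_e$ for $u_c$ by $z'_e$. The type of $c$ changes with probability $|z_e-z'_e|$, independently of all other types. By Lemma~\ref{lem:chain}, the total expected change is at most $(8K/\kappa)\|z-z'\|_1$.
\end{proof}

\section{Direct Applications}\label{sec:app}

\subsection{Assignment, Branching and Scheduling}

\begin{corollary}
The guarantees of Theorem~\ref{thm:main} hold for the following problems:
\begin{enumerate}
\item maximum weight matching and simple $b$-matching in bipartite graphs, under edge deletions;
\item maximum weight branching, under arc deletions;
\item choosing a maximum weight set of unit jobs that can be assigned to distinct admissible time slots and that meets a laminar family of upper quotas, under job deletions.
\end{enumerate}
\end{corollary}
\begin{proof}
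The feasible sets are the common independent sets of two partition matroids, of a graphic and a partition matroid, and of a transversal and a laminar matroid, respectively.
\end{proof}

\subsection{History-independent Dynamic Algorithms}

Our bounds hold with shared randomness. Fixing the random variables once and recomputing after each update gives the following.

\begin{corollary}
Under any fixed sequence of insertions and deletions of elements, a $(1-\delta)$-approximate maximum weight common independent set can be maintained so that every update causes $O(\delta^{-7}\log\delta^{-1}\log n)$ changes in expectation. The solution depends only on the current instance and the random seed.
\end{corollary}

\subsection{Lipschitz Continuity}

Following~\cite{KY23}, define the distance between an output $I$ for weights $w$ and an output $I'$ for weights $w'$ as $\sum_e|w_e\mathbf 1[e\in I]-w'_e\mathbf 1[e\in I']|$. An algorithm is \emph{$L$-Lipschitz} if, for all $w,w'\ge0$, its two outputs have a coupling with expected distance at most $L\|w-w'\|_1$.

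\begin{corollary}
Weighted matroid intersection has a polynomial-time $(1-\delta)$-approximation algorithm that is $\delta^{-O(1/\delta)}\log n$-Lipschitz.
\end{corollary}
\begin{proof}
Delete the elements of weight zero. Round the other weights up to the form $(1+\epsilon)^{\theta'+j}$ with $j\in\mathbb Z$, for an independent uniform $\theta'\in[0,1)$. Then apply Theorem~\ref{thm:main} with $\delta/2$, and let $S$ be its bound on $\sigma_e$.

Suppose that a single weight $w_e>0$ increases by $h\le\epsilon w_e$. The rounded weights change with probability $O(h/(\epsilon w_e))$. In that event, compare both runs with the run on $E-e$. They differ in at most $2S$ elements in expectation, and by Lemma~\ref{lem:weights} each of these has weight $O(\epsilon^{-1/\epsilon}w_e)$. So the expected distance is $O(S\epsilon^{-1-1/\epsilon}h)$. The same comparison shows that the expected distance to the run on $E-e$ tends to $0$ as $w_e\to0$. The triangle inequality now covers all pairs $w,w'$.
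\end{proof}

\section{Matroid Parity}\label{sec:parity}

In this section, $M$ is any matroid on $H(E)$, and the weights lie in $[1,W]$ for a given $W\ge1$.

\subsection{Algorithm Description and Approximation Ratio}

\begin{algorithm}[h]
\caption{Stable-on-average algorithm for matroid parity}\label{alg:parity}
$p\gets\langle\epsilon\nu/(2nW)\rangle$\;
Independently make each element \emph{special} with probability $p$, and \emph{regular} otherwise\;
For regular $f$, sample $b_f$ uniformly from $[w_f,(1+\epsilon)w_f]$\;
For special $f$, sample $b_f$ and $a_f$ independently and uniformly from $[0,3w_f]$ and $[0,4w_f]$\;
Find disjoint $I,J\subseteq E$ that maximize the \emph{payoff} $b(I)+a(J)$, subject to all elements of $J$ being special and $H(I)\cup(J\times\{1\})$ being independent\;
\Return the regular elements of $I$\;
\end{algorithm}

The optimal pair $(I,J)$ in Algorithm~\ref{alg:parity} is almost surely unique, and the output is feasible.

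\begin{lemma}\label{lem:parval}
The expected weight of the output is at least $(1-6\epsilon)\OPT$.
\end{lemma}
\begin{proof}
The regular elements of an optimal solution show that the expected payoff is at least $(1-\epsilon)\OPT$. Special elements contribute at most $4pnW\le4\epsilon\nu\le4\epsilon\OPT$ to it in expectation. Regular elements contribute at most $1+\epsilon$ times the weight of the output.
\end{proof}

For the next two lemmas, fix $p$ and $e$. Let $(I,J)$ and $(I',J')$ be the optimal pairs for $E$ and $E-e$ with this $p$, and let $O$ and $O'$ be the outputs.

\subsection{Stability of the Half-used Elements}

A \emph{step from $x$ toward $y$} in $\mathbb Z^N$ is a signed unit coordinate vector $u$ with $\|x+u-y\|_1<\|x-y\|_1$. Let $\psi:\mathbb Z^N\to\mathbb R\cup\{-\infty\}$ have a finite nonempty effective domain. It is \emph{jump M-concave} if, for all $x,y$ in this domain and every step $u$ from $x$ toward $y$, there is a step $u'$ from $x+u$ toward $y$ with
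\[
\psi(x+u+u')+\psi(y-u-u')\ge\psi(x)+\psi(y).
\]

\begin{theorem}[Kobayashi, Murota and Tanaka~\cite{KMT}]\label{thm:kmt}
If $\psi_1$ and $\psi_2$ are jump M-concave, then so is their convolution $x\mapsto\max_y(\psi_1(y)+\psi_2(x-y))$.
\end{theorem}

\begin{lemma}\label{lem:ends}
Almost surely, $|(J\sd J')\setminus\{e\}|\le2$.
\end{lemma}
\begin{proof}
For $X\subseteq H(E)$, let $\varphi(X)$ be the maximum of $b(F)$ over $F\subseteq E-e$ such that $X$ and $H(F)$ are disjoint and have an independent union. Put $\varphi(X)=-\infty$ if there is no such $F$. We claim that if $\varphi(X),\varphi(Y)$ are finite and $t\in X\sd Y$, then some $D\subseteq X\sd Y$ with $t\in D$ and $|D|\le2$ satisfies
\begin{equation}\label{eq:exch}
\varphi(X\sd D)+\varphi(Y\sd D)\ge\varphi(X)+\varphi(Y).
\end{equation}
To see this, work in $\mathbb Z^{H(E)}\times\mathbb Z$. Let $\psi_0$ be $0$ at the points $(\mathbf 1_S,-|S|)$ with $S$ independent, and $-\infty$ elsewhere. It is jump M-concave by the symmetric exchange property of matroids; its domain is an M-convex set~\cite{Mur}. For $f\ne e$, let $\psi_f$ be $0$ at the origin, $b_f$ at $(-\mathbf 1_{H(\{f\})},0)$, and $-\infty$ elsewhere. This function is clearly jump M-concave. By Theorem~\ref{thm:kmt}, so is the convolution $\psi$ of all these functions. We have $\varphi(X)=\max_k\psi(\mathbf 1_X,k)$. Apply the definition to points attaining $\varphi(X)$ and $\varphi(Y)$, with the first step in coordinate $t$. The second step is in another coordinate of $X\sd Y$ or in the last coordinate. This proves~\eqref{eq:exch}.

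For $k=0,1,2$, let $A_k$ consist of the first $k$ halves of $e$. Let $J_k$ maximize $\varphi(A_k\cup(F\times\{1\}))+a(F)$ over sets $F\subseteq E-e$ of special elements. It is almost surely unique. Then $J'=J_0$, and $J\setminus\{e\}$ is one of $J_0,J_1,J_2$.

For $k=0,1$, apply~\eqref{eq:exch} to $X=A_k\cup(J_k\times\{1\})$, $Y=A_{k+1}\cup(J_{k+1}\times\{1\})$ and $t=(e,k+1)$. Now $X\sd D$ gives a candidate for $J_{k+1}$, and $Y\sd D$ gives a candidate for $J_k$. The sum of their $a$-values is $a(J_k)+a(J_{k+1})$, so both candidates are optimal. By uniqueness, $|J_k\sd J_{k+1}|\le1$.
\end{proof}

\subsection{From Half-used Elements to the Output}

\begin{lemma}\label{lem:compare}
For every $f\ne e$, we have $\displaystyle\Pr[f\in O\sd O']\le\frac{12}{\epsilon p}\Pr[f\in J\sd J']$.
\end{lemma}
\begin{proof}
Condition on the random variables of all elements other than $f$, and scale so that $w_f=1$. Let $F_k$ be the best payoff from the other elements of $E$ when $f$ uses exactly its first $k$ halves. Put $s=F_0-F_1$ and $t=F_0-F_2$, so that $0\le s\le t<\infty$. Define $s',t'$ in the same way for $E-e$. The rest of the argument is symmetric in the two instances, so assume $t\le t'$. Let $d\le1$ be the length of $[t,t']\cap[1,2]$.

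We have $f\in O$ exactly when $f$ is regular and $b_f>t$, and similarly for $O'$. Hence $\Pr[f\in O\sd O']\le d/\epsilon$. We may assume $d>0$, and then $t<2$.

Suppose that $f$ is special. Its three options have relative payoffs $0$, $a_f-s$ and $b_f-t$. So $f\in J$ exactly when $a_f>h(b_f)$, where $h(b)=s+(b-t)^+$. Likewise, $f\in J'$ exactly when $a_f>\bar h(b_f)$, where $\bar h(b)=s'+(b-t')^+$. For $b\in[0,3]$, we have $0\le h(b)\le\max(t,b)\le3$ and $\bar h(b)\ge0$. Given $b_f=b$, the event $f\in J\sd J'$ therefore has probability at least $m(b)/4$, where $m(b)=\min(1,|h(b)-\bar h(b)|)$.

The function $h-\bar h$ is nondecreasing and rises by $d$ on $[1,2]$. Thus $m(b)+m(b+2)\ge d$ for all $b\in[0,1]$. We conclude that
\[
\Pr[f\in J\sd J']\ge p\cdot\frac13\int_0^3\frac{m(b)}4\,db\ge\frac{pd}{12}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:parity}}

The approximation ratio is given by Lemma~\ref{lem:parval}. By~\eqref{eq:param}, a deletion changes $p$ with probability $O(1/\nu)$, which contributes $O(1)$ to $\sigma_e$. Now fix $p$ for both runs. If $e\notin I\cup J$, then $(I,J)=(I',J')$. So Lemmas~\ref{lem:compare} and~\ref{lem:ends} give
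\[
\E|O\sd O'|\le\Pr[e\in I]+\frac{12}{\epsilon p}\,\E|(J\sd J')\setminus\{e\}|\le\Bigl(1+\frac{24}{\epsilon p}\Bigr)\Pr[e\in I\cup J].
\]
We have $\sum_e\Pr[e\in I\cup J]\le\nu+pn\le2\nu$ and $p\ge\epsilon\nu/(2nW)$. Hence the average sensitivity is at most
\[
O(1)+\frac{2\nu}{n}\Bigl(1+\frac{48nW}{\epsilon^2\nu}\Bigr)=O(W\delta^{-2}).
\]
For arbitrary weights, take $W=\epsilon^{-1/\epsilon}$ and apply Lemma~\ref{lem:weights}.

To compute $(I,J)$, give each $f$ the weight $b_f$. For each special $f$, add an element of weight $a_f$ whose halves are a parallel copy of $(f,1)$ and a new coloop. An optimal solution of this parity instance gives $(I,J)$. The construction preserves both intersection instances and linear representations. In these two cases, weighted parity is solvable in polynomial time~\cite{Sch,IK}, and the same algorithms compute $\nu$.\qed

\begin{thebibliography}{99}
\bibitem{Beh} S. Behnezhad. Stochastic matching with polynomial degree. arXiv:2611.03367, 2026.
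\bibitem{BT} J. Blikstad and T.-W. Tu. Efficient matroid intersection via a batch-update auction algorithm. arXiv:2410.14901, 2024.
\bibitem{BRR} Y. Blum, A. E. Roth and U. G. Rothblum. Vacancy chains and equilibration in senior-level labor markets. \emph{J. Econom. Theory} 76, 1997.
\bibitem{DG} A. Dudeja and M. Grilnberger. A weighted-to-unweighted reduction for matroid intersection. arXiv:2602.15702, 2026.
\bibitem{Fle} T. Fleiner. A fixed-point approach to stable matchings and some applications. \emph{Math. Oper. Res.} 28, 2003.
\bibitem{FY} N. Fleming and Y. Yoshida. Sensitivity lower bounds for approximation algorithms. arXiv:2411.02744, 2024.
\bibitem{GKY} T. Gima, S. Kumabe and Y. Yoshida. Courcelle's theorem for Lipschitz continuity. arXiv:2506.21118, 2025.
\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
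\bibitem{GP} M. Gupta and R. Peng. Fully dynamic $(1+\epsilon)$-approximate matchings. FOCS, 2013.
\bibitem{HK} C.-C. Huang and Y. Kobayashi. Auction-based algorithms for matroid intersection: near-linear query complexity and constant-pass semi-streaming. arXiv:2609.38685, 2026.
\bibitem{IK} S. Iwata and Y. Kobayashi. A weighted linear matroid parity algorithm. \emph{SIAM J. Comput.} 51, 2022.
\bibitem{KC} A. S. Kelso and V. P. Crawford. Job matching, coalition formation, and gross substitutes. \emph{Econometrica} 50, 1982.
\bibitem{KMT} Y. Kobayashi, K. Murota and K. Tanaka. Operations on M-convex functions on jump systems. \emph{SIAM J. Discrete Math.} 21, 2007.
\bibitem{KY22} S. Kumabe and Y. Yoshida. Average sensitivity of dynamic programming. SODA, 2022.
\bibitem{KY23} S. Kumabe and Y. Yoshida. Lipschitz continuous algorithms for graph problems. FOCS, 2023.
\bibitem{Mur} K. Murota. \emph{Discrete Convex Analysis}. SIAM, 2003.
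\bibitem{Sch} A. Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Chapter 41. Springer, 2003.
\bibitem{VY} N. Varma and Y. Yoshida. Average sensitivity of graph algorithms. SODA, 2021.
\bibitem{YZ} Y. Yoshida and Z. Zhang. Low-sensitivity matching via sampling from Gibbs distributions. arXiv:2511.16918, 2025.
\bibitem{YZhou} Y. Yoshida and S. Zhou. Sensitivity analysis of the maximum matching problem. ITCS, 2021.
\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:weights}}\label{app}

We use the notation of parity, which includes intersection. Let $\ell(e)=\lfloor\log_{1/\epsilon}w_e\rfloor$, and choose $k$ uniformly from $\{0,\dots,1/\epsilon-1\}$. For $i\in\mathbb Z$, define the class
\[
E_i=\{e: k+i/\epsilon<\ell(e)<k+(i+1)/\epsilon\}.
\]
After multiplication by $\epsilon^{k+i/\epsilon}$, the weights in $E_i$ lie in $[1,\epsilon^{-1/\epsilon}]$. Run the given algorithm on each nonempty class to obtain $I_i$, and let $U=\bigcup_iI_i$. Let $B$ be the greedy basis of $H(U)$ in order of decreasing original weight. We output the elements with both halves in $B$.

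Each element belongs to some class with probability $1-\epsilon$, so $\E[w(U)]\ge(1-\eta)(1-\epsilon)\OPT$. Since $H(I_i)$ is independent, $B$ omits at most $2\sum_{j>i}|I_j|$ of its members. For $d\ge1$, every weight in $E_i$ is at most $\epsilon^d$ times every weight in $E_{i+d}$. The weight lost from $U$ is therefore at most $2w(U)\sum_{d\ge1}\epsilon^d\le3\epsilon\,w(U)$. This proves the approximation ratio.

Deleting $e$ affects only the set $I_i$ of its own class, if it has one. By (G), adding an element $f$ to $U$ or removing it changes the output in at most three elements, none heavier than $f$. So $\sigma_e$ is at most three times the expectation over $k$ of the corresponding quantity within the class of $e$, taken as zero if there is no such class. The worst-case bound follows, and summing over the classes gives the average bound. Every element in the class of $e$ has weight at most $\epsilon^{-1/\epsilon}w_e$, which gives the last claim.\qed

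\end{document}
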